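\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pp}{\partial_+}
\newcommand{\pn}{\partial_-}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\hat S}
\newcommand{\bV}{\overline V}

\title{A Short Proof of the Formation of Singularities\\
for the Compressible Euler Equations\\ with a Far-Field Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Chen, G.-Q.~Chen, and S.~Zhu proved that a one-dimensional isentropic flow, with large data and a possible far-field vacuum, stays $C^1$ forever exactly when its data contain no compression. We give a short proof of this theorem, under weaker hypotheses. The point is that the density along a compressive characteristic is bounded below by a positive constant, so that Lax's original argument applies for every $\gamma>1$. The same idea yields their blowup criterion for nonisentropic flow. That criterion takes an upper bound on the density as input, both in their paper and here. We prove the bound for entropy of moderate variation, and we point out a gap in its published proof for large variation.
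\end{abstract}

\section{Introduction}

In the Lagrangian mass coordinate $x\in\RR$, an inviscid gas obeys
\begin{equation}\label{euler}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad \big(e+\tfrac12u^2\big)_t+(up)_x=0 .
\end{equation}
Here $v=1/\rho$ is the specific volume and $u$ is the velocity. The gas is polytropic: its pressure and internal energy are
\[
p=Ke^{S/c_v}v^{-\gamma},\qquad e=\frac{pv}{\gamma-1},
\]
where $S$ is the entropy and $K,c_v>0$, $\gamma>1$ are constants. For $C^1$ solutions the third equation says that $S=S(x)$ does not depend on time. A constant $S$ can be absorbed into $K$, which leaves the $p$--system
\begin{equation}\label{psys}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad p=Kv^{-\gamma}.
\end{equation}

Lax \cite{Lax} showed that a compression in \eqref{psys} breaks in finite time if $\int_0^\infty\rho^{(3-\gamma)/4}\,\dd t$ diverges along its characteristic. For $1<\gamma<3$ this is not automatic, since the density of a smooth flow can tend to zero. Chen, Pan, and Zhu \cite{CPZ} obtained the divergence from a time-dependent lower bound on the density, later sharpened in \cite{C17}. They assumed $\inf\rho_0>0$.

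Chen, Chen, and Zhu \cite{CCZ} removed that assumption. Their proof first bounds the gradient variables of both families from above, and deduces a lower bound on the density that decays in time. It then separates two cases. A characteristic that stays bounded is treated with this lower bound, and one that goes to infinity is treated by integrating in $x$. As far as we know, this is the simplest proof available; the recent account in \cite{CHS} also rests on time-dependent lower bounds.

We reprove the two main results of \cite[\S3.1]{CCZ} without any of these steps.

\paragraph{(i). Isentropic flow.}
Positive density means that the Riemann invariants satisfy $r<s$. Take two nearby forward characteristics in a compression, carrying the values $s_1>s_2$. A backward characteristic that reaches the first has crossed the second, unless it started between them. At the crossing it had $r<s_2$, and it keeps its value of $r$. Hence $s-r>s_1-s_2$ on the first characteristic, and the density there cannot decay. This gives Theorem \ref{thm1}, with no bound required on the derivatives of the data.

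\paragraph{(ii). Nonisentropic flow.}
A weighted power of the density increases by a fixed amount across a strong compression. This gives Theorem \ref{thm2}. The criterion of \cite{CCZ} follows on inserting the upper bound on the density that \cite{CCZ} quotes from Chen, Young, and Zhang \cite{CYZ}. We have a reservation about the proof of that bound for entropy of large variation; see \S\ref{sec:gap}. It has no bearing on the proofs of Theorems \ref{thm1} and \ref{thm2}.

\medskip
Several ingredients are borrowed. The identities in \S2 are linear forms of the Riccati equations of Lax \cite{Lax} and, for variable entropy, of Lin, Liu, and Yang \cite{LLY} and G.~Chen \cite{C11}. Working with the Jacobian of the characteristic flow is standard. Global existence for rarefactive data goes back to Lin \cite{Lin}, and we prove it with the maximum principle of G.~Chen \cite{C17}.

The principle that a vacuum is bordered by rarefactions appears in Liu and Smoller \cite{LS}, and Chen and Young \cite{CY} trace Riemann invariants to locate asymptotic vacuums. The latter authors also attribute to Young a version of Lax's theorem without an assumed lower bound on the density; we have not seen that work. We have not found the bounds \eqref{key1} and \eqref{key2} below in the literature. The examples of decompression and de-rarefaction in \cite[\S\S4--5]{CCZ} are separate constructions and are not treated here.

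The paper is arranged as follows. Notation and the basic identities are in \S2. The two theorems are stated and proved in \S3. The upper bound on the density is discussed in \S4. An appendix shows that a finite life span means blowup of the gradient, also in the presence of a far-field vacuum.

\section{Basic setup}

\begin{definition}
A $C^1$ solution on $[0,T)$ is a pair $(v,u)\in C^1([0,T)\times\RR)$ with $v>0$ that satisfies the first two equations of \eqref{euler}, with $S=S(x)$ given. No bounds are assumed.
\end{definition}

\begin{condition}\label{cond}
The data $\rho_0>0$ and $u_0$ are bounded $C^1$ functions on $\RR$. The functions $S$, $S'$, and $S''$ are bounded and continuous.
\end{condition}

Following \cite{CCZ}, put
\[
\hS=e^{\frac S{2c_v}},\qquad c=\sqrt{-p_v},\qquad
a=\frac{2\sqrt{K\gamma}}{\gamma-1}\,\rho^{\frac{\gamma-1}2},\qquad
s=u+\hS a,\qquad r=u-\hS a ,
\]
and $\partial_\pm=\partial_t\pm c\,\partial_x$. With $\ell=\frac{\gamma+1}{2(\gamma-1)}$ and a constant $K_c>0$,
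\begin{equation}\label{thermo}
c=K_c\hS a^{2\ell},\qquad p=\frac{K_c}{2\ell+1}\hS^2a^{2\ell+1},\qquad a_t=-\frac c{\hS}\,u_x .
\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ preserves the equations and exchanges the two families of characteristics.

A \emph{triangle of speed $\bar c$} is a set $\{t\ge0,\ |x|\le R-\bar ct\}$. As long as $c\le\bar c$ in it, the characteristics through its points run back to its base without leaving it. We use two facts from the classical local theory \cite[Chapter 1]{LY}.
\begin{itemize}
\item[(F1)] If $\log\rho_0$, $u_0$, and their derivatives are bounded and continuous, then a $C^1$ solution exists for a short time. It continues for as long as $\log\rho$, $u$, and their $x$-derivatives stay bounded.
\item[(F2)] If two $C^1$ solutions agree on the base of a triangle of speed $\bar c$, and one of them has $c\le\bar c$ in the triangle, then they agree in the triangle.
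\end{itemize}
A far-field vacuum is reached by \emph{cutting off}. Let $\chi_R$ be a bounded $C^1$ function with $0\le\chi_R'\le1$ and $\chi_R(x)=x$ on $[-R,R]$. Then (F1) applies to the data $(\rho_0,u_0)\circ\chi_R$. Suppose that the resulting solutions exist on a common time interval, with $c$ bounded independently of $R$. By (F2) they patch together to a solution with data $(\rho_0,u_0)$, and that solution is unique.

Consider now a $C^1$ solution with $c$ bounded. Let $x=X(t,y)$ be the forward characteristic from $(0,y)$, and let $J=X_y$. Then $J_t=c_xJ$ and $J(0,y)=1$, so $J>0$. For $f\in C^1$, evaluated along $X$,
\begin{equation}\label{transport}
\frac{\dd}{\dd t}(fJ)=\big(f_t+(cf)_x\big)J .
\end{equation}
As a function of $(t,x)$, the label $y$ satisfies $\pp y=0$ and $y_x=1/J$. Therefore
\begin{equation}\label{label}
\pn y=-2c/J<0 .
\end{equation}
Given $x_1<x_2$, write $\Gamma_i$ for the curve $y=x_i$. Follow a backward characteristic into the past from a point of $\Gamma_1$. By \eqref{label} it stays in the strip $x_1\le y\le x_2$ until it meets either $\Gamma_2$ or the segment $\{0\}\times[x_1,x_2]$. We call this meeting point its \emph{entry point}.

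\subsection{Isentropic case}

Here $\hS=1$, and $\pp s=\pn r=0$. Every $C^1$ solution satisfies
\begin{equation}\label{upper}
a\le\bar a:=\tfrac12(\sup s_0-\inf r_0).
\end{equation}
To see this, take a triangle of speed $\bar c>c(\bar a)$. As long as $c\le\bar c$ in it, the values of $s$ and $r$ come from its base, so $a\le\bar a$ and $c<\bar c$. By compactness this persists for all time.

Differentiating $s(t,X(t,y))=s_0(y)$ in $y$ gives
\begin{equation}\label{sJ}
s_xJ=s_0'(y).
\end{equation}
For $f=a^{-\ell}$, \eqref{thermo} gives $f_t+(cf)_x=b(a)s_x$, where $b(a)=\ell K_ca^{\ell-1}$. So \eqref{transport} yields Lax's formula
\begin{equation}\label{lax}
0<a^{-\ell}J=a_0(y)^{-\ell}+s_0'(y)\int_0^tb\big(a(\tau,X(\tau,y))\big)\,\dd\tau .
\end{equation}

\subsection{Nonisentropic case}

The gradient variables of \cite{C11,CCZ} are
\[
\alpha=\hS^{-k}a^\ell\Big(s_x-\frac{2\hS'a}{3\gamma-1}\Big),\qquad
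\beta=\hS^{-k}a^\ell\Big(r_x+\frac{2\hS'a}{3\gamma-1}\Big),\qquad
k=\frac{3(3-\gamma)}{2(3\gamma-1)} .
\]
The reflection exchanges them. The computations become short in the variables
\[
g=\hS^{-\frac2{3\gamma-1}},\qquad z=g\hS a,\qquad A=gu_x+z_x,\qquad w=g^{-2}z^{-\ell}.
\]
Substitution gives
\[
c=K_cg^2z^{2\ell},\qquad p=\frac{K_c}{2\ell+1}\,gz^{2\ell+1},\qquad
\alpha=\frac Aw,\qquad \beta=\frac{gu_x-z_x}w .
\]
Since $g^2(p/g)_x=cz_x$, the equations of motion become
\begin{equation}\label{zsys}
z_t+cgu_x=0,\qquad gu_t+cz_x=-g'p .
\end{equation}
In particular,
\begin{equation}\label{zminus}
\pn z=-cA .
\end{equation}

\begin{lemma}\label{linear}
For a $C^1$ solution with $c$ bounded, the functions $P=AJ$ and $Q=wJ>0$ of $(t,y)$ satisfy
\begin{equation}\label{PQ}
P_t=b_0Q,\qquad Q_t=b_2P,\qquad\text{where}\quad b_0=-\frac{g''p}w,\quad b_2=\ell K_cz^{\ell-1}.
\end{equation}
\end{lemma}

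\begin{proof}
By \eqref{zsys}, $\pp(gu+z)=g'(cu-p)$, and the right side is $C^1$. Integrating along $X$ and differentiating in $y$, we get
\[
\frac{\dd}{\dd t}\big((A+g'u)J\big)=\big(g'(cu-p)\big)_xJ .
\]
By \eqref{transport}, $\frac{\dd}{\dd t}(g'uJ)=\big((cg'u)_x-g'p_x\big)J$. The difference of these two identities is $P_t=-g''pJ$.

Next, $cw=K_cz^\ell$ and \eqref{zsys} give $w_t+(cw)_x=b_2A$. Now apply \eqref{transport}.
\end{proof}

In the original variables,
\begin{equation}\label{ratio}
\frac{b_0}{b_2}=-\frac{g^3g''z^{2\ell+2}}{\ell(2\ell+1)}
=\frac{2(\gamma-1)^2}{\gamma(\gamma+1)(3\gamma-1)}\,\hS^{-2k}H\,a^{\frac{3\gamma-1}{\gamma-1}},
\qquad H=\hS\hS''-\frac{3\gamma+1}{3\gamma-1}(\hS')^2 .
\end{equation}

\section{Formation of Singularities with a Far-Field Vacuum}

\subsection{Main results}\label{sec:main}

\begin{theorem}\label{thm1}
Let $\gamma>1$, and let $\rho_0>0$ and $u_0$ be bounded $C^1$ functions. The Cauchy problem for \eqref{psys} has a global $C^1$ solution if and only if
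\begin{equation}\label{rare}
s_0'\ge0\quad\text{and}\quad r_0'\ge0\qquad\text{on }\RR .
\end{equation}
In that case the solution is unique.
\end{theorem}

For $\hS=1$ we have $\alpha=a^\ell s_x$ and $\beta=a^\ell r_x$, so \eqref{rare} says that $\alpha_0,\beta_0\ge0$. Thus Theorem \ref{thm1} is the isentropic theorem of \cite{CCZ}, without the hypotheses made there that $\rho_0',u_0'$ are bounded and that $\alpha_0,\beta_0$ are bounded above.

For any number $\bar a>0$, define $N(\bar a)\ge0$ by
\begin{equation}\label{N}
N(\bar a)^2=\frac{2(\gamma-1)^2}{\gamma(\gamma+1)(3\gamma-1)}\;\bar a^{\frac{3\gamma-1}{\gamma-1}}\;
\sup_x\big(\hS^{-2k}\max\{H,0\}\big).
\end{equation}

\begin{theorem}\label{thm2}
Let $\gamma>1$ and $\bar a>0$. Assume Condition \ref{cond} and
\begin{equation}\label{strong}
\min\big\{\inf\alpha_0,\ \inf\beta_0\big\}<-N(\bar a).
\end{equation}
\begin{itemize}
\item[\rm(i)] There is $T_0<\infty$ such that, if a $C^1$ solution on $[0,T)$ has $a\le\bar a$, then $T\le T_0$.
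\item[\rm(ii)] Suppose also that $\rho_0',u_0'$ are bounded, and that every $C^1$ solution with these data has $a\le\bar a$. Then the maximal $C^1$ solution has a life span $T^*\in(0,T_0]$, and $\sup_x(|\rho_x|+|u_x|)\to\infty$ as $t\uparrow T^*$.
\end{itemize}
\end{theorem}

The nonisentropic theorem of \cite{CCZ} corresponds to the following choice of $\bar a$. Suppose that
\begin{equation}\label{data}
\bV=\frac1{2\gamma}\int_\RR\frac{|\hS'|}{\hS}\,\dd x<\infty,\quad \hS\ge M_L>0,\quad
\hS^{-\frac1{2\gamma}}|s_0|\le M_s,\quad \hS^{-\frac1{2\gamma}}|r_0|\le M_r .
\end{equation}
According to \cite[\S2.2]{CYZ}, every $C^1$ solution then satisfies
\begin{equation}\label{EU}
a\le E_U:=\tfrac12(M_s+M_r)(1+\bV)\big(1+\bV^2e^{\bV^2}\big)M_L^{\frac1{2\gamma}-1}.
\end{equation}
(The weights in \eqref{data} are those of \cite{CYZ}. They are omitted in \cite{CCZ}, but constant states with $\hS<1$ show that they are needed.)

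The threshold $N$ of \cite{CCZ} is \eqref{N} with $\bar a=E_U$ and with the supremum replaced by the product of upper bounds for $\hS^{-2k}$ and $|H|$. It is therefore at least $N(E_U)$. So their theorem follows from \eqref{EU}, which they also cite, and Theorem \ref{thm2}(ii). We return to \eqref{EU} in \S4.

\subsection{Proof of Theorem \ref{thm1}: The $p$--system}

\paragraph{1. Necessity.}
Suppose that \eqref{rare} fails. After a reflection, $s_0'(x_1)<0$ for some $x_1$. Since $r_0(x_1)<s_0(x_1)$, we can take $x_2>x_1$ so close to $x_1$ that
\[
\max_{[x_1,x_2]}r_0\le s_0(x_2)<s_0(x_1).
\]
Consider a $C^1$ solution on $[0,T)$ and a point of $\Gamma_1$. The value of $r$ at this point equals its value at the entry point. If the entry point is on $\Gamma_2$, then $r<s=s_0(x_2)$ there. If it is on the initial segment, then $r\le s_0(x_2)$ by the choice of $x_2$. Hence
\begin{equation}\label{key1}
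a=\frac{s-r}2\ \ge\ \delta:=\frac{s_0(x_1)-s_0(x_2)}2>0\qquad\text{on all of }\Gamma_1 .
\end{equation}
With \eqref{upper}, this gives $b\ge b_*:=\min_{[\delta,\bar a]}b>0$ on $\Gamma_1$. Now \eqref{lax} shows that
\[
T\le\frac1{b_*\,a_0(x_1)^\ell\,|s_0'(x_1)|}<\infty .
\]

\paragraph{2. Sufficiency.}
Cutting off preserves \eqref{rare} and does not increase the constant in \eqref{upper}. So it is enough to show that the solution with cut-off data is global. For such data, $s_0',r_0'<M$ for some constant $M$.

By \eqref{sJ} and its reflection, $s_x,r_x\ge0$. Also, \eqref{sJ} gives $\pp s_x=-c_xs_x$, where $c_x=\kappa(s_x-r_x)$ and $\kappa=\ell c/a>0$. Therefore
\[
\pp(M-s_x)=\kappa s_x(s_x-r_x)\ge-\kappa s_x(M-s_x)\qquad\text{wherever }r_x\le M .
\]
In the same way, $\pn(M-r_x)\ge-\kappa r_x(M-r_x)$ wherever $s_x\le M$. By Gronwall's inequality, in a triangle of speed $c(\bar a)$ there is no first time at which $s_x$ or $r_x$ reaches $M$. Thus $0\le s_x,r_x<M$ everywhere.

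Since $v_t=\frac12(s_x+r_x)$, it follows that $v_0\le v\le v_0+Mt$. All the quantities in (F1) are then bounded on bounded time intervals, and the solution is global. \qed

\subsection{Proof of Theorem \ref{thm2}: Nonisentropic flow}

Write $N=N(\bar a)$, and consider a $C^1$ solution on $[0,T)$ with $a\le\bar a$. After a reflection, $\alpha_0(x_1)<-N$ for some $x_1$. At $t=0$ we have $P+NQ=w(\alpha+N)$. So there are $x_2>x_1$ and $\eps>0$ with $P+NQ\le-\eps$ on $\{0\}\times[x_1,x_2]$.

By \eqref{ratio} and \eqref{N}, $b_0\le N^2b_2$. Then \eqref{PQ} gives $(P+NQ)_t\le Nb_2(P+NQ)$, so $P+NQ$ stays at most $-\eps$. Since $Q>0$,
\begin{equation}\label{Pneg}
P\le-\eps\qquad\text{in the strip }x_1\le y\le x_2 .
\end{equation}
By \eqref{zminus} and \eqref{label}, in this strip
\[
\pn\Big(z+\frac\eps2\,y\Big)=-\frac cJ\,(P+\eps)\ge0 .
\]
Compare a point of $\Gamma_1$ with its entry point, and recall that $z>0$. This gives
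\begin{equation}\label{key2}
z\ \ge\ \min\Big\{\frac\eps2(x_2-x_1),\ \min_{[x_1,x_2]}z_0\Big\}>0\qquad\text{on all of }\Gamma_1 .
\end{equation}
Also $z\le\bar a\sup(g\hS)$. So $b_2\ge b_*>0$ on $\Gamma_1$, with $b_*$ depending only on the data and $\bar a$. By \eqref{PQ} and \eqref{Pneg},
\[
0<Q(t,x_1)\le w_0(x_1)-\eps b_*t .
\]
This proves (i), with $T_0=w_0(x_1)/(\eps b_*)$.

For (ii), Lemma \ref{local} gives a local solution, and (F2) gives uniqueness. By (i), $T^*\le T_0$. If $\sup_x(|\rho_x|+|u_x|)$ were bounded along a sequence $t_n\uparrow T^*$, then Lemma \ref{local}, applied at $t_n$ for large $n$, would continue the solution past $T^*$. \qed

\section{Remarks on the Upper Bound of the Density}

\subsection{Entropy of moderate variation}

The following lemma uses barriers that depend on $x$, in the spirit of Tsuge's invariant regions for nozzle flow \cite{Tsuge}.

\begin{lemma}\label{barrier}
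Assume Condition \ref{cond} and \eqref{data}, with $\bV<\pi/2$. Then every $C^1$ solution satisfies
\[
a\le\frac12(M_s+M_r)\,\frac{1+\bV}{\cos\bV}\,M_L^{\frac1{2\gamma}-1}.
\]
\end{lemma}

\begin{proof}
Let $\phi=\frac1{2\gamma}\log\hS$. The equations give $\pp s=\pn r=c\phi'(s-r)$. As in \cite{CYZ}, put $\tilde s=e^{-\phi}s$ and $\tilde r=e^{-\phi}r$, so that
\begin{equation}\label{tilde}
\pp\tilde s=-c\phi'\tilde r,\qquad \pn\tilde r=c\phi'\tilde s .
\end{equation}
By a limiting argument we may assume that the last two inequalities in \eqref{data} are strict. With $\omega(x)=\int_{-\infty}^x|\phi'|\in[0,\bV]$, define
\[
f=\frac{M_s\cos(\bV-\omega)+M_r\sin\omega}{\cos\bV},\qquad
h=\frac{M_s\sin(\bV-\omega)+M_r\cos\omega}{\cos\bV}.
\]
Then $f'=|\phi'|h$, $h'=-|\phi'|f$, $f\ge M_s$, and $h\ge M_r$. Wherever $|\tilde s|\le f$ and $|\tilde r|\le h$, the speed $c$ is at most a constant $\bar c$, and \eqref{tilde} gives
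\[
\pp(f\pm\tilde s)\ge0,\qquad \pn(h\pm\tilde r)\ge0 .
\]
These four functions are positive at $t=0$. So in a triangle of speed $\bar c$ there is no first time at which one of them vanishes. Finally, $2a\le\hS^{\frac1{2\gamma}-1}(f+h)$, and $\cos\theta+\sin\theta\le1+\bV$ for $0\le\theta\le\bV$.
\end{proof}

The lemma implies \eqref{EU} for $\bV\le3/2$. Indeed, $(\sec\theta-1)/\theta^2$ increases on $(0,\pi/2)$, and its values at $1$, $1.4$, $1.5$ are less than $1$, $e$, $e^{1.96}$, respectively. Hence $\sec\bV\le1+\bV^2e^{\bV^2}$ in this range.

\subsection{Entropy of large variation}\label{sec:gap}

For $\bV>3/2$ we have not proved \eqref{EU}, and the argument in \cite[\S2.2]{CYZ} (arXiv version) appears to have a gap. When the order of integration is changed there, the measure $|\phi'|\,\dd x$ on one forward characteristic is replaced by the same measure on another. The backward characteristics that match the two curves need not preserve this measure.

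For $\bV>\pi/2$ the step cannot be repaired within that method. The argument uses \eqref{tilde} only through absolute values, so it would apply equally to
\[
(\partial_t+\partial_x)\sigma_1=\mathbf 1_{[0,\bV]}\,\sigma_2,\qquad
(\partial_t-\partial_x)\sigma_2=\mathbf 1_{[0,\bV]}\,\sigma_1 .
\]
Choose $\theta\in(0,\pi/2)$ with $\bV\sin\theta=\pi-\theta$. On $[0,\bV]$ this system is solved by
\[
\sigma_1=e^{t\cos\theta}\sin(x\sin\theta),\qquad
\sigma_2=e^{t\cos\theta}\sin\big((\bV-x)\sin\theta\big).
\]
Continued outside by outgoing exponential tails, this solution has bounded data and grows exponentially. A related sharp threshold for linear waves with coefficients of bounded variation is proved in \cite{BIZ}.

The example does not disprove \eqref{EU}, since the two coupling terms in \eqref{tilde} have opposite signs. The situation is as follows. Theorem \ref{thm1}, Theorem \ref{thm2}, and the nonisentropic criterion of \cite{CCZ} for $\bV\le3/2$ are proved here from (F1) and (F2) alone. For $\bV>3/2$, that criterion with its stated constant depends on \eqref{EU}, here exactly as in \cite{CCZ}.

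\appendix
\section{Local Existence with a Far-Field Vacuum}

This appendix is used only in Theorem \ref{thm2}(ii), to pass from a finite life span to blowup of the gradient. That step is left implicit in \cite{CCZ}.

\begin{lemma}\label{local}
Let $S$ be as in Condition \ref{cond}. Let $\rho_0>0$ and $u_0$ be $C^1$, with $\rho_0,|\rho_0'|,|u_0'|\le L$. Then a unique $C^1$ solution exists on $[0,\tau)$, where $\tau>0$ depends only on $L$, $S$, and the constants of the gas.
\end{lemma}

\begin{proof}
Cutting off preserves the bound $L$. For the solution with cut-off data, put $\mu=b_2\alpha$ and $\nu=b_2\beta$. Explicitly,
\begin{equation}\label{munu}
\mu,\ \nu=\frac{\gamma+1}4\Big(\rho u_x\pm\frac c\rho\,\rho_x\Big)\pm\ell c\,\big(\log(g\hS)\big)' .
\end{equation}
Since $c/\rho$ is a constant multiple of $\hS a$, both are bounded at $t=0$ in terms of $L$ and $S$.

By \eqref{zsys}, $\pp\log z=-\nu/\ell$. By \eqref{PQ}, $\alpha=P/Q$ satisfies $\pp\alpha=b_0-b_2\alpha^2$. These identities and their reflections give
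\[
\pp\mu=b_0b_2-\mu^2-\big(1-\tfrac1\ell\big)\mu\nu,\qquad
\pn\nu=b_0b_2-\nu^2-\big(1-\tfrac1\ell\big)\mu\nu,
\]
where $|b_0b_2|\le Cz^{4\ell}$. Hence $m(t)=1+\sup_xz+\sup_x|\mu|+\sup_x|\nu|$ satisfies
\[
m(t)\le m(0)+C\int_0^tm(t')^{4\ell+2}\,\dd t' .
\]
So $m$, and with it $c$, is bounded on an interval $[0,\tau)$, with both $\tau$ and the bound independent of $R$.

On this interval $\pp\log z$ is bounded. For each fixed $R$, therefore, $\log\rho$ is bounded. So are $\rho_x$ and $u_x$, by \eqref{munu}, and so is $u$, because $u_t=-p_x$. By (F1) the cut-off solutions all exist on $[0,\tau)$, and they patch together as in \S2.
\end{proof}

\end{document}
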